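# One covariance entry per user: a short proof of the scaling laws for massive MIMO multiple access

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Wu, Shao, Yang and Poor proved that a receiver with $\Theta(n^2)$ antennas and no channel knowledge can serve order $n^2$ users with blocklength $n$ and power $\Theta(n^{-2})$. Their proof rests on a restricted isometry theorem for random matrices, and their converse covers only Gaussian codebooks. We prove achievability with an explicit code and Chebyshev's inequality. We prove the converse, for all codes, with a trace identity and a one-variable Gaussian integral. We also give a short proof of their scaling law for a known channel, and answer their question about what further antennas achieve.

## 1. The problem and previous work

There are $K$ users, all active, $n\ge2$ time slots and $L$ receive antennas. The messages $W_k$ are independent and uniform on $\{0,\dots,M-1\}$, where $M\ge2$. User $k$ sends $x_k=x_k(W_k)\in\mathbb C^n$, with $\|x_k\|^2\le nP$. Antenna $l$ receives
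$$y_l=\sum_k h_{kl}\,x_k+z_l ,$$
where the $h_{kl}$ and the entries of the $z_l$ are independent $\mathcal{CN}(0,1)$ variables. Write $W=(W_k)$, $H=(h_{kl})$ and $Y=(y_l)$.

A decoder *without channel state information (CSI)* sees $Y$. A decoder *with CSI* sees $(Y,H)$. The per-user probability of error is
$$P_e=\frac1K\sum_k\Pr(\hat W_k\ne W_k).$$
Fix $M$ and a target $0<\varepsilon<1-1/M$; guessing meets any larger target. A code is *reliable* if $P_e\le\varepsilon$.

We reprove the two scaling laws stated in the abstract of [1]. The first is the harder one and is our main subject.

> **Law without CSI** [1, Theorem 11]. With $L=\Theta(n^2)$ and $P=\Theta(n^{-2})$, one can reliably serve order $n^2$ users. For i.i.d. Gaussian codebooks, reliability forces $K=O(n^2)$.

> **Law with CSI** [1, Theorem 5]. Suppose $n,K\to\infty$, $\ln K=o(n)$ and $KP=\Omega(1)$. Reliable communication is possible if and only if $nL\ln(KP)/K=\Omega(1)$.

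The paper [1] also derives finite-blocklength formulas for numerical evaluation. We neither use nor reprove those formulas.

**The known proofs.** Achievability without CSI [1, Appendix J] follows the method of Fengler, Haghighatshoar, Jung and Caire [2]. It uses random codebooks, joint maximum-likelihood decoding and a union bound over error patterns. Three imported results control that union bound:

- a Rényi divergence inequality of Khanna and Murthy;
- the restricted isometry theorem for Khatri–Rao products in [2];
- a large-deviation bound on singular values, applied uniformly over submatrices.

The converse [1, Appendices H and J] uses Fano's inequality, a decomposition of mutual information, a bound on Wishart log-determinants and digamma estimates. Achievability with CSI [1, Appendices B, C and E] uses truncated Gaussian codebooks, Gallager's bound and negative moments of Wishart determinants.

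I know of no simpler proof of either law. The sequel [3] treats a common codebook, and its multi-user converse is again an ensemble converse. Ramesh, Murthy and Tyagi [4] prove a related quadratic law for support recovery, using a closed-form covariance estimator. Their measurement matrix is redrawn for each sample, whereas here all antennas see the same codewords.

## 2. Results

**Theorem 1 (without CSI).** Let $s=\lfloor n/2\rfloor$, $d=\lceil K/s\rceil$ and $r=\lceil K/s^2\rceil$.

**(a)** An explicit code achieves
$$P_e\le\frac{4M^{2r}}{L}\Big(d+\frac2{nP}\Big)^2 .$$

**(b)** Every code satisfies
$$1-P_e\le\frac1M+\sqrt L\,\min\Big\{\frac nK,\ nP\Big\}.$$
This also holds for random codebooks with $\mathbb E\|x_k\|^2\le nP$, such as i.i.d. Gaussian ones. The bound with $n/K$ needs no power constraint.

**Corollary 2.** Fix any $\kappa>0$ and let $K\le\kappa n^2$. Put $\delta=1-\varepsilon-1/M$ and $A=\max\{1,\,K/n,\,1/(nP)\}$. Without CSI, a reliable code exists if
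$$L\ge 144\,\varepsilon^{-1}M^{2\lceil9\kappa\rceil}A^2,$$
and only if $L\ge\delta^2A^2$.

*Proof.* Since $s\ge n/3$, we have $r\le\lceil9\kappa\rceil$ and $d+2/(nP)\le6A$. Apply Theorem 1. ∎

This contains the law without CSI. For any fixed $\kappa,p>0$, taking $K\le\kappa n^2$ and $P\ge p/n^2$ gives $A=O(n)$, so $O(n^2)$ antennas suffice. Conversely, every reliable code has $K\le n\sqrt L/\delta$, which is $O(n^2)$ when $L=O(n^2)$.

As in the proof in [1], the constant in $L=\Theta(n^2)$ must be large enough in terms of the other constants. Part (b) shows that this is necessary. Since $M$ is fixed, we have not optimized the dependence on it.

The result is stronger than the original in three ways. It holds at every blocklength $n\ge2$. It allows every constant $\kappa$, whereas the restricted isometry argument caps $\kappa$. Its converse covers all codes at all powers.

For the next two results put
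$$\varphi(x)=-x\ln x-(1-x)\ln(1-x)+x\ln(M-1),\qquad R=\ln M-\varphi(\varepsilon)>0 .$$

**Theorem 3 (with CSI).** Let $\Lambda=nL\ln(1+KP)/K$ and $\sigma=\sin^2(\pi/M)$. A reliable code exists if
$$\Lambda\ge\frac{M+2\ln(2M^2/\varepsilon)}{\varepsilon\sigma},$$
and only if $\Lambda\ge R$.

This contains the law with CSI and drops its side conditions. For $KP\ge2$, the quantities $\ln(1+KP)$ and $\ln(KP)$ agree within a factor of two. For $KP=\Theta(1)$, the condition of the law means $nL/K=\Omega(1)$ [1, Remark 1], which is again $\Lambda=\Omega(1)$.

After their Theorem 11, the authors of [1] leave open how the number of users grows as $L$ increases further. The growth is logarithmic.

**Theorem 4 (more antennas).** Fix $p>0$ and let $P=p/n^2$. There is $\lambda_0=\lambda_0(M,\varepsilon,p)$ such that, for all $L\ge\lambda_0n^2$, the largest number of users that can be served reliably without CSI is
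$$\Theta\big(n^2\ln(L/n^2)\big).$$
The implied constants depend only on $M,\varepsilon,p$.

Section 3 is the whole proof of the law without CSI and uses nothing from the later sections.

## 3. Proof of Theorem 1

Given the messages, $y_1,\dots,y_L$ are independent $\mathcal{CN}(0,F)$ vectors, where
$$F=I+\sum_k x_kx_k^* .$$

### 3.1 Achievability

A codeword supported on two slots $a<b$ affects only one entry of $F$ above the diagonal, namely $F_{ab}$. We therefore give each user a pair of slots. If the pairs run out, users who share a pair write different base-$M$ digits of that entry.

Signalling through the correlation of two slots is a known technique [5, 6], and [6] superposes users at geometrically spaced amplitudes. Our step is to run it on quadratically many overlapping pairs at once.

**The code.** Number users and slots from $0$, and let $e_0,\dots,e_{n-1}$ be the standard basis. Write
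$$k=i+sj+s^2q,\qquad 0\le i,j<s,\quad 0\le q<r .$$
Give user $k$ the slots $a=i$ and $b=s+((i+j)\bmod s)$. With $\gamma=nP/2$, set
$$x_k(m)=\sqrt\gamma\,\big(e_a+mM^{-q-1}e_b\big).$$
Then $\|x_k(m)\|^2\le2\gamma=nP$.

Users with the same $(j,q)$ occupy disjoint pairs, and $(j,q)$ takes $d$ values. So each slot carries at most $d$ users, and every diagonal entry of $F$ is at most $1+d\gamma$.

The pair $(a,b)$ determines $(i,j)$. Hence
$$F_{ab}=\gamma\sum_q W_{i+sj+s^2q}\,M^{-q-1},$$
where the sum is over the users of that pair. Thus $F_{ab}$ is an integer multiple of $\Delta=\gamma M^{-r}$, and the base-$M$ digits of $F_{ab}/\gamma$ are those users' messages.

**The decoder.** Compute
$$T=\frac1L\sum_{l=1}^L y_l(a)\overline{y_l(b)},$$
round it to the nearest integer multiple of $\Delta$, and read off the digits.

**The error.** Condition on the messages. Jointly circular Gaussian variables $U,V$ satisfy
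$$\mathbb E|U\bar V|^2=\mathbb E|U|^2\,\mathbb E|V|^2+|\mathbb E\,U\bar V|^2 .$$
So $T$ has mean $F_{ab}$ and variance $F_{aa}F_{bb}/L$. By Chebyshev's inequality, user $k$ is decoded wrongly with probability at most
$$\Pr\big(|T-F_{ab}|\ge\Delta/2\big)\le\frac{4(1+d\gamma)^2}{L\Delta^2}=\frac{4M^{2r}}L\Big(d+\frac2{nP}\Big)^2.\qquad∎$$

### 3.2 Converse

We show that silencing a typical user barely changes the law of $Y$. The comparison is Le Cam's classical two-point method.

Fix the messages and put $u_k=x_k^*F^{-1}x_k$. (In linear algebra these numbers are called ridge leverage scores.) Since $F\succeq I$,
$$u_k\le\|x_k\|^2,\qquad \sum_ku_k=\operatorname{tr}\big(F^{-1}(F-I)\big)\le n. \tag{1}$$

Let $f$ be the density of $Y$, and let $g$ be its density when user $k$ is silenced. The covariances at each antenna are $F$ and $F-x_kx_k^*$. Multiplying each $y_l$ by $F^{-1/2}$ and then by a suitable unitary matrix turns them into
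$$I\quad\text{and}\quad\operatorname{diag}(1-u,1,\dots,1),\qquad u=u_k .$$
Here $u<1$, because $F-x_kx_k^*$ is positive definite.

The two laws now differ in one complex coordinate per antenna. Therefore
$$\rho:=\int\sqrt{fg}=\left(\int_{\mathbb C}\frac{e^{-|z|^2/2-|z|^2/(2(1-u))}}{\pi\sqrt{1-u}}\,dz\right)^{L}=\left(\frac{2\sqrt{1-u}}{2-u}\right)^L,$$
and so
$$\rho^2=\Big(1-\frac{u^2}{(2-u)^2}\Big)^L\ge1-Lu^2 .$$
Apply Cauchy–Schwarz to $|f-g|=|\sqrt f-\sqrt g|\,(\sqrt f+\sqrt g)$. The total variation distance satisfies
$$\tfrac12\int|f-g|\le\sqrt{1-\rho^2}\le\sqrt L\,u_k .$$

Now average over the messages. When user $k$ is silent, $Y$ is independent of $W_k$, so the decoder finds $W_k$ with probability at most $1/M$. Hence in the true channel
$$\Pr(\hat W_k=W_k)\le\frac1M+\sqrt L\;\mathbb E u_k .$$
Averaging over $k$ and using (1) proves (b). For random codebooks, condition on the codebooks first and then average over them. ∎

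## 4. Proof of Theorem 3

**Achievability.** Spread the users as evenly as possible over the $n$ slots, giving each user one slot. User $k$ sends $\sqrt{nP}\,e^{2\pi\mathrm iW_k/M}$ in its slot and is otherwise silent.

In a given slot the receiver sees $Gx+z\in\mathbb C^L$. Here $x$ lists the symbols of that slot's users and $G$ is their known channel matrix. The receiver outputs the symbol vector $x'$ for which $Gx'$ is nearest to its observation.

Suppose $x'$ differs from $x$ in $t$ places, so that $\|x-x'\|^2\ge4\sigma tnP$. Put $v=G(x-x')$. The receiver can prefer $x'$ to $x$ only if $2\operatorname{Re}(v^*z)\le-\|v\|^2$. Given $G$, the left side is $\mathcal N(0,2\|v\|^2)$, so this has probability at most $e^{-\|v\|^2/4}$. The entries of $v$ are independent $\mathcal{CN}(0,\|x-x'\|^2)$ variables. Thus $x'$ is output with probability at most
$$\mathbb E\,e^{-\|v\|^2/4}=\big(1+\|x-x'\|^2/4\big)^{-L}\le(1+\sigma tnP)^{-L}. \tag{2}$$

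If $K\le n$, each user is alone in its slot. Since $\Lambda\le nLP$, inequality (2) gives
$$P_e\le M(1+\sigma nP)^{-L}\le\frac{M}{\sigma nLP}\le\frac M{\sigma\Lambda}\le\varepsilon .$$

If $K>n$, each slot has at most $2K/n$ users. Put $c=\varepsilon\sigma/2\le1$, and note that $\ln(1+cKP)\ge c\ln(1+KP)$ by concavity. By (2) and a union bound, a given slot has at least $\varepsilon K/(2n)$ errors with probability at most
$$M^{2K/n}(1+cKP)^{-L}\le\big(M^2e^{-c\Lambda}\big)^{K/n}\le\varepsilon/2 .$$
Slots with fewer errors contribute at most $\varepsilon K/2$ errors in total. The remaining slots contain at most $\varepsilon K/2$ users in expectation. Hence $P_e\le\varepsilon$.

**Converse.** This half is the standard argument, as in [1]. The function $\varphi$ is concave, and it increases on $[0,1-1/M]$. By independence of the messages and Fano's inequality, every reliable code satisfies
$$I(W;\hat W)\ge\sum_kI(W_k;\hat W_k)\ge\sum_k\big[\ln M-\varphi(\Pr(\hat W_k\ne W_k))\big]\ge KR. \tag{3}$$
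The $nL$ entries of $Y$ have average second moment at most $1+KP$, and the noise has unit variance. Since the Gaussian maximizes entropy for a given second moment,
$$I(W;\hat W)\le I(W;Y\mid H)\le nL\ln(1+KP).$$
Hence $\Lambda\ge R$. ∎

## 5. Proof of Theorem 4

Write $L=\lambda n^2$.

**Achievability.** In Theorem 1(a), take $r=\lfloor\ln\lambda/(4\ln M)\rfloor$ and $K=rs^2\ge rn^2/9$. Then $d\le rn$ and $M^{2r}\le\sqrt\lambda$, so
$$P_e\le4(r+2/p)^2/\sqrt\lambda .$$
This is at most $\varepsilon$ once $\lambda$ is large.

**Converse.** We give the receiver a noisy copy of $F$. This is a smoothed form of the covering argument of Yang and Barron [7].

Identify the Hermitian $n\times n$ matrices, under the Frobenius norm, with $\mathbb R^{n^2}$. Let $S=F+N$, where $N$ has i.i.d. $\mathcal N(0,1/L)$ coordinates and is independent of everything else. By (3),
$$KR\le I(W;Y)\le I(W;S)+I(W;Y\mid S).$$

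The matrices $x_kx_k^*$ are independent and have norm at most $nP$. So $\mathbb E\|F-\mathbb EF\|^2\le K(nP)^2$, and the Gaussian entropy bound gives
$$I(W;S)\le\frac{n^2}2\ln(1+LKP^2).$$

Next put $B=\mathbb E[F\mid S]$. Then $B\succeq I$. Since the conditional mean minimizes mean squared error,
$$\mathbb E\|F-B\|^2\le\mathbb E\|F-S\|^2=n^2/L .$$
Write $D(F\|B)$ for the relative entropy of $\mathcal{CN}(0,F)$ with respect to $\mathcal{CN}(0,B)$. Since $F,B\succeq I$,
$$
\begin{aligned}
D(F\|B)&\le D(F\|B)+D(B\|F)=\operatorname{tr}\big[(F-B)(B^{-1}-F^{-1})\big]\\
&=\|B^{-1/2}(F-B)F^{-1/2}\|^2\le\|F-B\|^2 .
\end{aligned}
$$
The information $I(W;Y\mid S)$ is at most the mean relative entropy of the law of $Y$ given $(W,S)$ with respect to any law that depends only on $S$. Hence
$$I(W;Y\mid S)\le L\,\mathbb E D(F\|B)\le n^2 .$$
We have shown that every reliable code, at any power, satisfies
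$$KR\le n^2+\frac{n^2}2\ln(1+LKP^2). \tag{4}$$

Finally put $K=\kappa n^2$ and $P=p/n^2$. Since $1+\lambda\kappa p^2\le(1+\lambda p^2/R)\,e^{\kappa R}$, inequality (4) gives
$$\kappa R\le2+\ln(1+\lambda p^2/R).$$
Thus $\kappa=O(\ln\lambda)$. ∎
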